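\documentclass{siamltex}
\usepackage{amsfonts}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\om{{\omega}}
\def\cB{{\mathcal B}}
\def\cD{{\mathcal D}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cL{{\mathcal L}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}

\begin{document}

\title{A pathwise proof of the paraxial diffusion limit in waveguides
  with random boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof of a limit theorem of Borcea and Garnier: at
  long range, the mode amplitudes of a beam in a three-dimensional
  waveguide with a random top boundary solve It\^o-Schr\"odinger
  equations driven by one Brownian field. We take the solution of the
  limit equation and correct its phase. The result nearly solves the
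  system that couples the forward and backward going waves, and a
  deterministic energy estimate shows that it is close to the true
  solution. The only probabilistic limit needed is an invariance
  principle for the range integral of the boundary fluctuations. The
  propagator in the theorem does not exist until the evanescent
  cross-range wavenumbers are removed, and we prove its convergence
  with that interpretation. We also prove the limit for the boundary
  value problem with all wavenumbers retained, when the fluctuations
  are truncated far from the beam.
\end{abstract}

\section{Introduction}
\label{sect:intro}
We consider a time-harmonic acoustic beam in a waveguide with range
$z$, cross-range $x\in\RR$ and depth $y$. The bottom $y=0$ is rigid,
and the pressure vanishes on the surface
\[
y = \cD\left[1+\eps^{3/2}\mu(\eps x,\eps z)\right],
\]
where $\mu$ is a random field and $\eps\ll1$. The beam is followed in
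the variables $X=\eps x$ and $Z=\eps^2z$. Borcea and Garnier
\cite[section 4.3]{BG} found that backscattering disappears as
$\eps\to0$, and that the amplitude of the $j$-th forward going mode
converges to the solution of
\begin{equation}
d\psi = \left[\frac{i}{2\beta_j}\partial_X^2
-\frac{q_{jj}^2R_o(0)}{8\beta_j^2}\right]\psi\,dZ
+\frac{i\,q_{jj}}{2\beta_j}\,\psi\,d\cB(X,Z).
\label{eq:IS}
\end{equation}
The coefficients are defined in section \ref{sect:RAND}. The Brownian
field $\cB$ is the same for all the modes. The analysis of coherence,
time reversal and imaging in \cite{BG} rests on this result.

Our aim is a proof that is both short and complete. In \cite{BG} the
result is deduced from the diffusion approximation theorems of
\cite{PK74,PK75}. These concern ordinary differential equations,
whereas here the coefficients are unbounded operators. Other
derivations of (\ref{eq:IS}) are based on martingale problems or on
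moments. The one-way Schr\"odinger equation, in which backscattering
is dropped from the start, is treated with perturbed test functions in
\cite{FS} and with Duhamel expansions in \cite{BN}. Backscattering is
included in \cite{BCF}, for layered media, and in \cite{GS}, which is
closest to our setting. The proof in \cite{GS} combines invariant
imbedding, tightness in the time domain, and the limits of moments of
all orders at distinct frequencies. Media with long range correlations
are treated in \cite{GP}, using iterated integrals and an artificial
absorption.

We argue in the opposite direction, from the limit to the solution.
Let $W^\eps$ be the rescaled range integral of $\mu$. It converges in
distribution to $\cB$, and we may assume that it converges almost
surely. If $\psi$ solves (\ref{eq:IS}), then
\begin{equation}
\exp\left[\frac{i\,q_{jj}}{2\beta_j}\,(W^\eps-\cB)\right]\psi
\label{eq:ansatz}
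\end{equation}
is close to $\psi$. It also nearly solves the equation of the mode,
because the phase factor cancels the white noise and puts the actual
fluctuations in its place. An energy estimate finishes the proof. We
need no tightness of the wave field, no martingale problem and no
moment equations.

The removal of a multiplicative noise by an exponential factor goes
back to Doss \cite{Doss} and Sussmann \cite{Suss}. It is used for
stochastic Schr\"odinger equations in \cite{BRZ}, and is combined with
stability estimates in \cite{Zhang}. The same factor is the phase
screen of numerical beam propagation \cite{BN2}. What we add is the
use of (\ref{eq:ansatz}) as a comparison function for the two-way
system.

One point in the statement requires care. The propagator of \cite{BG}
is defined by a Cauchy problem for the Helmholtz equation, and we show
that this problem has no solution. We therefore remove the cross-range
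wavenumbers above an arbitrary threshold below the evanescent one.
With this interpretation we prove the theorem under the hypotheses of
\cite{BG}, and in a stronger topology. We then prove the same limit
with no wavenumbers removed, for the boundary value problem that the
propagator is meant to solve. In that second result the fluctuations
are truncated in cross-range, as they are in range in \cite{BG}.

We recall the model in section \ref{sect:RAND} and state the limit
theorem in section \ref{sect:LIM}. It is proved in section
\ref{sect:PROOF}, using the invariance principle of appendix
\ref{ap:IP}. Section \ref{sect:BVP} and appendix \ref{ap:MULT} contain
the second result, and are not needed for the first. Section
\ref{sect:SUM} is a summary.

\section{Wave propagation in random waveguides}
\label{sect:RAND}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and
inner product of $L^2=L^2(\RR)$, the latter being linear in its first
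argument, and $H^2=H^2(\RR)$. A dot denotes $\partial_Z$. Constants
$C$ are deterministic and independent of $\eps$.

\subsection{The boundary fluctuations}
The hypotheses are those of \cite{BG}. The real field
$\mu(\xi,\zeta)$ is stationary, has mean zero, and is twice
differentiable. It is almost surely bounded, together with its first
and second derivatives. It is $\varphi$-mixing in range: if the event
$E_1$ depends on $\mu$ for $\zeta\le0$ and $E_2$ depends on $\mu$ for
$\zeta\ge t$, then
\[
|\PP(E_2\,|\,E_1)-\PP(E_2)|\le\varphi(t),\qquad
\int_0^\infty dt\,\varphi(t)^{1/2}<\infty,
\]
with $\varphi$ non-increasing. The suprema of $\mu$ and its
derivatives are invariant under shifts in range, so by mixing they are
deterministic. We let
\[
R_o(\xi)=\int_{-\infty}^\infty d\zeta\,\EE[\mu(\xi,\zeta)\mu(0,0)],
\qquad
W^\eps(X,Z)=-\frac{1}{\eps^{1/2}}\int_0^Z ds\,
\mu\Big(X,\frac{s}{\eps}\Big),
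\]
and note the bounds
\begin{equation}
|\dot W^\eps|+|\partial_X\dot W^\eps|\le C\eps^{-1/2},\qquad
|\ddot W^\eps|\le C\eps^{-3/2}.
\label{eq:Wbounds}
\end{equation}
Since $\partial_\zeta^2\mu$ is bounded, $W^\eps$ is a $C^2$ function
of $Z$ with values in $L^\infty(\RR)$.

\subsection{The mode amplitudes}
At frequency $\om$ and wave speed $c_o$, the propagating modes
$j=1,\ldots,N$ have wavenumbers $\beta_j>0$ and coupling coefficients
$q_{jj}$ given by
\[
\beta_j^2(\om)=\frac{\om^2}{c_o^2}
-\frac{\pi^2}{\cD^2}\Big(j-\frac12\Big)^2,\qquad
q_{jj}=-\frac{2\pi^2}{\cD^2}\Big(j-\frac12\Big)^2 .
\]
We fix $j$ and $\om$, drop them from the notation when possible, and
set
\[
\nu=\frac{2\beta}{\eps^2},\qquad \gamma=\frac{q_{jj}}{2\beta},\qquad
A(Z)=\frac{1}{2\beta}\partial_X^2+\gamma\,\dot W^\eps(X,Z).
\]
The limit theorem concerns the system of \cite[section 4.1]{BG} for
the forward and backward going amplitudes,
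\begin{equation}
\dot a=iA\left(a+e^{-i\nu Z}b\right),\qquad
\dot b=-iA\left(e^{i\nu Z}a+b\right),\qquad 0<Z<L,
\label{eq:sys}
\end{equation}
with a beam of profile $f$ incident from the left,
\begin{equation}
a(0)=f,\qquad b(L)=0.
\label{eq:bc}
\end{equation}

It is convenient to write (\ref{eq:sys}) as one equation. We define
the \emph{amplitudes} of any function $u(X,Z)$ by
\begin{equation}
a=u-i\nu^{-1}\dot u,\qquad b=i\nu^{-1}e^{i\nu Z}\dot u,
\qquad\mbox{so that}\quad u=a+e^{-i\nu Z}b.
\label{eq:amp}
\end{equation}
Differentiation gives
\begin{equation}
\dot a=i(Au-\cL u),\qquad \dot b=-e^{i\nu Z}\dot a,
\qquad\mbox{where}\quad \cL u=\nu^{-1}\ddot u+i\dot u+Au .
\label{eq:L}
\end{equation}
Conversely, a solution of (\ref{eq:sys}) is the pair of amplitudes of
$u=a+e^{-i\nu Z}b$. Thus (\ref{eq:sys}) is equivalent to $\cL u=0$.
Because $A$ is symmetric, we also get from (\ref{eq:L}) the flux
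identity
\begin{equation}
\frac{d}{dZ}\left(\|a\|^2-\|b\|^2\right)
=2\,\re\langle\dot a,u\rangle=2\,\im\langle\cL u,u\rangle .
\label{eq:flux}
\end{equation}

\section{The limit process}
\label{sect:LIM}
We define the propagator and the limit equation, and then state the
theorem.

\subsection{The random propagator}
The propagator should map $(a(0),b(0))$ to $(a(Z),b(Z))$. However,
$\cL u=0$ is the Helmholtz equation for $U=e^{i\nu Z/2}u$,
\begin{equation}
\eps^4\partial_Z^2U+\eps^2\partial_X^2U
+\left(\beta^2+2\beta\gamma\eps^2\dot W^\eps\right)U=0 ,
\label{eq:Helm}
\end{equation}
and $a(0)$, $b(0)$ are its Cauchy data. If they have compact support,
then unique continuation \cite{Carl} from the rest of the line $Z=0$
forces $U$ to vanish in the strip. So there is no solution with
nonzero, compactly supported data, whatever $\eps$ and $\mu$ are. The
obstruction comes from the evanescent waves, with cross-range
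wavenumber $|\kappa|>\beta/\eps$. Already for $\mu=0$ they grow like
$\exp[Z\sqrt{\eps^2\kappa^2-\beta^2}/\eps^2]$.

We therefore fix any $k_\star\in(0,\beta)$ and let $\Pi$ be the
Fourier projection on $|\kappa|\le k_\star/\eps$. It keeps the waves
that travel forward or backward at angles up to
$\arcsin(k_\star/\beta)$ from the range axis, and it tends strongly to
the identity as $\eps\to0$. The \emph{filtered system} is
(\ref{eq:sys}) with $A$ replaced by $\Pi A\Pi$, on the range of $\Pi$.
We denote by $\cL_\Pi$ the corresponding operator in (\ref{eq:L}).
Identities (\ref{eq:L}) and (\ref{eq:flux}) remain valid.

The filtered system has bounded coefficients, so it has a propagator,
which we start from $\Pi$ at $Z=0$. If $(a,b)$ is a solution then so
is $(\overline b,\overline a)$, and the propagator has the form
\[
{\bf P}_j^\eps(\om,Z)=\left(\begin{array}{cc}
\cT_j^\eps(\om,Z) & \overline{\cR_j^\eps(\om,Z)}\\
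\cR_j^\eps(\om,Z) & \overline{\cT_j^\eps(\om,Z)}
\end{array}\right),
\]
where the bar conjugates the kernel of an operator. The transfer
process of \cite{BG} is the diagonal matrix with entries $\cT_j^\eps$.

\subsection{The It\^o-Schr\"odinger equation}
Let $\cH$ be the Hilbert space of real functions of $X$ whose
derivatives of order at most two are square integrable with weight
$(1+X^2)^{-1}$. The following invariance principle is classical in
nature. We prove it in appendix \ref{ap:IP}.

\vspace{0.05in}
\begin{proposition}
\label{prop.IP}
As $\eps\to0$, $W^\eps$ converges in distribution in $C([0,L+1];\cH)$
to the Wiener process $\cB$ with mean zero and covariance
\[
\EE[\cB(X,Z)\cB(X',Z')]=\min\{Z,Z'\}\,R_o(X-X').
\]
Moreover, $\EE[|\partial_X^m\cB(X,1)|^2]\le C$ for $m=0,1,2$ and
almost every $X$.
\end{proposition}

\vspace{0.05in}
Expand $\cB=\sum_k e_k(X)w_k(Z)$ in independent standard Brownian
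motions $w_k$. The last bound says that
$\sum_k|\partial_X^me_k|^2\le C$, and therefore
\[
\sum_k\|e_kg\|_{H^s}^2\le C\|g\|_{H^s}^2,\qquad s=0,2.
\]
The group $\exp[iZ\partial_X^2/(2\beta)]$ is unitary on $H^s$. After
conjugation by this group, (\ref{eq:IS}) is a linear It\^o equation in
$H^s$ with bounded coefficients, which is solved by Picard iteration
\cite[Chapters 7 and 9]{DZ}; see also \cite{DP}. For each $f\in H^s$
we get a unique mild solution $\psi(Z)=\cT_j(\om,Z)f$ with
$\psi(0)=f$. It has continuous paths in $H^s$, and
\begin{equation}
\EE\Big[\sup_{Z\le L+1}\|\cT_j(\om,Z)f\|_{H^s}^2\Big]
\le C\|f\|_{H^s}^2,\qquad s=0,2.
\label{eq:Picard}
\end{equation}
Any finite family of these solutions, driven by the same $\cB$, is a
Markov diffusion. The kernel of $\cT_j(\om,Z)$ is the transfer
coefficient $\cT_j(\om,X,X',Z)$ of \cite{BG}.

\subsection{The diffusion limit}
We can now state the theorem.

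\vspace{0.05in}
\begin{proposition}
\label{prop.main}
Take finitely many triples $(j,\om,f)$ with $f\in L^2$ and
$k_\star<\beta_j(\om)$. As $\eps\to0$,
\begin{equation}
\left(\cT_j^\eps(\om,\cdot)f,\ \cR_j^\eps(\om,\cdot)f\right)
\longrightarrow\left(\cT_j(\om,\cdot)f,\ 0\right)
\label{eq:main}
\end{equation}
in distribution in $C([0,L];L^2\times L^2)$, jointly over the triples.
The limits solve (\ref{eq:IS}) with the same Brownian field $\cB$. All
joint moments of the variables $\langle\cT_j^\eps(\om,Z)f,g\rangle$,
$g\in L^2$, and their conjugates converge. For small $\eps$ the
filtered system has a unique solution with $a(0)=\Pi f$ and $b(L)=0$,
and this solution has the same limit.
\end{proposition}

\vspace{0.05in}
The limit does not depend on $k_\star$. The convergence is in the norm
of $L^2$ and uniform in range, so it implies the weak convergence
asserted in \cite{BG}.

\section{Proof of the diffusion limit}
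\label{sect:PROOF}
It suffices to consider an arbitrary sequence $\eps\to0$. The system
depends on $\mu$ only through $W^\eps$. By Proposition \ref{prop.IP}
and Skorokhod's representation theorem, we may therefore assume that
\begin{equation}
W^\eps\to\cB\quad\mbox{in } C([0,L+1];\cH),\quad\mbox{almost surely.}
\label{eq:coupling}
\end{equation}
We solve (\ref{eq:IS}) with this $\cB$, in its own filtration, and
prove that (\ref{eq:main}) holds in probability. Since
(\ref{eq:coupling}) does not involve $j$, $\om$ or $f$, we can treat
one triple at a time. No stochastic integral will involve $W^\eps$, so
it need not be adapted to the filtration of $\cB$.

\subsection{The approximate solution}
This is the main step. Limits and $O(\cdot)$ bounds in it are taken
for a fixed realization and are uniform in $Z$.

\vspace{0.05in}
\begin{proposition}
\label{prop.app}
Let $f\in H^2$ and $\psi=\cT f$. Almost surely, there are functions
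$v^\eps$ in $C^2([0,L];L^2)\cap C^1([0,L];H^2)$, which vanish for
$|X|\ge1/\eps$, such that
\[
\|v^\eps-\psi\|_{H^2}+\eps^2\|\dot v^\eps\|_{H^2}+\|\cL v^\eps\|
\longrightarrow 0 .
\]
\end{proposition}

\begin{proof}
We first remove the noise. Since $\psi$ is continuous in $H^2$,
equation (\ref{eq:IS}) holds in integrated form in $L^2$. By Fubini's
theorem it holds for almost every $X$ as a scalar It\^o equation,
driven by the Brownian motion $\cB(X,\cdot)$ of variance $R_o(0)Z$.
Apply the product rule to $e^{-i\gamma\cB}\psi$. The two $d\cB$ terms
cancel, and the multiples of $\gamma^2R_o(0)\psi\,dZ$ have
coefficients $-\frac12-\frac12+1=0$. Hence $e^{-i\gamma\cB}\psi$ is
continuously differentiable in $L^2$, with
\begin{equation}
\partial_Z\left(e^{-i\gamma\cB}\psi\right)
=\frac{i}{2\beta}\,e^{-i\gamma\cB}\,\partial_X^2\psi .
\label{eq:gauge}
\end{equation}
The rest of the proof is deterministic.

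Next we insert the fluctuations. Let $\chi$ be a real smooth function
supported in $(-1,1)$ and equal to one on $[-\frac12,\frac12]$, and
let $\chi_n(X)=\chi(X/n)$. Because $H^2(-n,n)$ is a Banach algebra,
(\ref{eq:coupling}) gives for each fixed $n$
\[
\big\|\chi_n\big(e^{i\gamma(W^\eps-\cB)}-1\big)\big\|_{H^2}\to0 .
\]
This remains true if $n=n(\eps)\le1/\eps$ tends to infinity slowly
enough. With such a choice, let
\[
g^\eps=\chi_n\,e^{i\gamma(W^\eps-\cB)},\qquad \psi^\eps=g^\eps\psi .
\]
The path of $\psi$ is compact in $H^2$, so $\chi_n\psi\to\psi$ in
$H^2$ and $\chi_n\partial_X^2\psi\to\partial_X^2\psi$ in $L^2$.
Therefore
\begin{equation}
\psi^\eps\to\psi\ \mbox{ in }H^2,\qquad
g^\eps\partial_X^2\psi\to\partial_X^2\psi\ \mbox{ in }L^2 .
\label{eq:conv}
\end{equation}
We obtain from (\ref{eq:gauge}) that
\begin{equation}
\dot\psi^\eps=i\gamma\,\dot W^\eps\psi^\eps
+\frac{i}{2\beta}\,g^\eps\partial_X^2\psi ,
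\label{eq:dot}
\end{equation}
and so the large potential cancels in
\begin{equation}
i\dot\psi^\eps+A\psi^\eps
=\frac{1}{2\beta}\left(\partial_X^2\psi^\eps
-g^\eps\partial_X^2\psi\right)\longrightarrow0\quad\mbox{in }L^2 .
\label{eq:oneway}
\end{equation}

Finally, $\cL$ contains a second derivative in range, so we average
over the scale of a wavelength,
\[
v^\eps(Z)=\int_0^1dt\,\psi^\eps(Z+\eps^2t).
\]
By (\ref{eq:conv}) and the uniform continuity of $\psi$, we have in
$H^2$
\[
v^\eps\to\psi,\qquad
\eps^2\dot v^\eps=\psi^\eps(Z+\eps^2)-\psi^\eps(Z)\to0 .
\]
By (\ref{eq:Wbounds}), $\|A(Z+\eps^2t)-A(Z)\|\le C\eps^{1/2}$ in
operator norm. Averaging (\ref{eq:oneway}) thus gives
$i\dot v^\eps+Av^\eps\to0$ in $L^2$. The remaining term of
$\cL v^\eps$ is
\[
\nu^{-1}\ddot v^\eps=\frac{1}{2\beta}
\left[\dot\psi^\eps(Z+\eps^2)-\dot\psi^\eps(Z)\right],
\]
and we look at the two terms of (\ref{eq:dot}) separately. The first
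has a $Z$ derivative of norm $O(\eps^{-3/2})$, by (\ref{eq:Wbounds})
and (\ref{eq:dot}), so its increment is $O(\eps^{1/2})$. The second
converges uniformly to a continuous function, so its increment tends
to zero as well.
\end{proof}

\vspace{0.05in}
For the one-way equation $\dot a=iAa$ the proof of the limit ends at
(\ref{eq:oneway}), and no filter is needed. That evolution is unitary,
so $\|a(Z)-\psi^\eps(Z)\|$ is bounded by $\|f-\psi^\eps(0)\|$ plus the
range integral of the norm of (\ref{eq:oneway}).

\subsection{The energy estimate}
For the two-way system, unitarity is replaced by the near conservation
of the usual wave energy, with range in the role of time.

\vspace{0.05in}
\begin{proposition}
\label{prop.en}
For small $\eps$, the propagator of the filtered system between any
two ranges in $[0,L]$ has norm at most $C$.
\end{proposition}

\begin{proof}
Let $(a,b)$ be a solution, $u=a+e^{-i\nu Z}b$, and
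\[
\cE=\|a\|^2+\|b\|^2+2\nu^{-1}\langle Au,u\rangle .
\]
We have $\|\partial_Xu\|\le(k_\star/\eps)\|u\|$ and
$\|u\|^2\le2(\|a\|^2+\|b\|^2)$, so
\[
\left|2\nu^{-1}\langle Au,u\rangle\right|\le
\Big(\frac{k_\star^2}{\beta^2}+C\eps^{3/2}\Big)
\left(\|a\|^2+\|b\|^2\right).
\]
Since $k_\star<\beta$, the energy $\cE$ is comparable to
$\|a\|^2+\|b\|^2$ for small $\eps$. By (\ref{eq:amp}) and
(\ref{eq:L}),
\[
\frac{d}{dZ}\left(\|a\|^2+\|b\|^2\right)
=2\,\re\big\langle iAu,\,u-2i\nu^{-1}\dot u\big\rangle
=-4\nu^{-1}\re\langle Au,\dot u\rangle .
\]
Hence $\dot\cE=2\nu^{-1}\gamma\langle\ddot W^\eps u,u\rangle$. Then
$|\dot\cE|\le C\eps^{1/2}\cE$ by (\ref{eq:Wbounds}), and Gronwall's
lemma applies.
\end{proof}

\subsection{Convergence of the propagator}
Let $f\in H^2$ and take $v^\eps$ from Proposition \ref{prop.app}.
Since $\|(I-\Pi)v^\eps\|\le C\eps^2\|v^\eps\|_{H^2}$, we have
\[
\cL_\Pi\Pi v^\eps=\Pi\cL v^\eps
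-\gamma\,\Pi\,\dot W^\eps(I-\Pi)v^\eps\longrightarrow0
\quad\mbox{in }L^2 .
\]
By (\ref{eq:L}), the amplitudes of $\Pi v^\eps$ solve the filtered
system with a source that tends to zero. By (\ref{eq:amp}) and
Proposition \ref{prop.app}, they converge to $(\psi,0)$. In
particular, their initial value differs from $(\Pi f,0)$ by a term
that tends to zero. Duhamel's formula and Proposition \ref{prop.en}
now give
\[
\sup_{Z\le L}\left(\|\cT^\eps(Z)f-\cT(Z)f\|+\|\cR^\eps(Z)f\|\right)
\to0\quad\mbox{almost surely.}
\]
For $f\in L^2$ the same limit holds in probability, by density,
Proposition \ref{prop.en} and (\ref{eq:Picard}). The moments converge
because $\|\cT^\eps(Z)f\|\le C\|f\|$.

It remains to impose the end condition. It reads
\[
\cR^\eps(L)f+\overline{\cT^\eps(L)}\,b(0)=0 .
\]
The flux identity (\ref{eq:flux}), for initial data $(0,g)$ in the
range of $\Pi$, gives $\|\overline{\cT^\eps(Z)}g\|\ge\|g\|$. These
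operators are norm continuous in $Z$ and start from the identity on
the range of $\Pi$, so they are invertible there, by the method of
continuity. Thus $b(0)$ is uniquely determined, and
$\|b(0)\|\le\|\cR^\eps(L)f\|\to0$. By Proposition \ref{prop.en} its
contribution to the solution tends to zero. This proves Proposition
\ref{prop.main}.

\section{The boundary value problem without the filter}
\label{sect:BVP}
The boundary value problem (\ref{eq:sys})-(\ref{eq:bc}) can be posed
with all the wavenumbers, and the same approximate solution gives its
limit. In \cite{BG} the fluctuations are cut off at range $L/\eps^2$,
because waves of finite speed cannot go farther during the observation
time. We use the same reasoning in cross-range. That is, we fix any
$M\ge1$, and replace $\mu(X,Z/\eps)$ in this section by
$\chi(\eps X/M)\mu(X,Z/\eps)$. The boundary is unchanged for
$|x|\le M/(2\eps^2)$, a region much wider than the beam. The new
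$W^\eps$ still satisfies (\ref{eq:Wbounds}) and (\ref{eq:coupling}),
so Proposition \ref{prop.app} applies.

Let $S=\RR\times(0,L)$. The next estimate takes the place of
Proposition \ref{prop.en}. It is proved in appendix \ref{ap:MULT}.

\vspace{0.05in}
\begin{proposition}
\label{prop.mult}
For small $\eps$ and any $f\in H^2$, problem
(\ref{eq:sys})-(\ref{eq:bc}) has a unique solution with $u\in H^2(S)$.
If $w\in H^2(S)$ has amplitudes $(a,b)$, and $\cL w=0$ for
$|X|>M/\eps$, then
\begin{equation}
\|a(L)\|^2+\|b(0)\|^2+\int_0^LdZ\int_{|X|<M/\eps}\hspace{-0.1in}dX
\left(|a|^2+|b|^2\right)
\le C\Big(\|a(0)\|^2+\|b(L)\|^2+\int_0^LdZ\,\|\cL w\|^2\Big).
\label{eq:apriori}
\end{equation}
\end{proposition}

We denote the solution by $u^\eps$ and its amplitudes by
$(a^\eps,b^\eps)$.

\vspace{0.05in}
\begin{proposition}
\label{prop.bvp}
Let $f\in H^2$ and $\psi=\cT f$. Under (\ref{eq:coupling}), almost
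surely,
\[
\|a^\eps(L)-\psi(L)\|+\|b^\eps(0)\|\to0,\qquad
(a^\eps,b^\eps)\to(\psi,0)\ \mbox{ in }L^2_{\rm loc}(\overline S),
\]
and $\langle a^\eps(Z),g\rangle\to\langle\psi(Z),g\rangle$ uniformly
in $Z\in[0,L]$, for every $g\in C_c^\infty(\RR)$. Consequently, these
limits hold in distribution, jointly over finitely many triples
$(j,\om,f)$.
\end{proposition}

\begin{proof}
Apply (\ref{eq:apriori}) to $w=u^\eps-v^\eps$, with amplitudes
$(a,b)$. The right hand side tends to zero by Proposition
\ref{prop.app}, and the first two claims follow.

For the last claim, fix $Z_0$ and let
$p(Z)=\exp\{i\gamma[W^\eps(Z)-W^\eps(Z_0)]\}\,g$. Then
$\cL p=\nu^{-1}\ddot p+\partial_X^2p/(2\beta)$ is bounded in $L^2$, by
(\ref{eq:Wbounds}) and (\ref{eq:coupling}), and is supported in
$I={\rm supp}\,g$. Integrate from $0$ to $Z_0$ the identity
\[
\frac{d}{dZ}\left[\langle a,p\rangle
+i\nu^{-1}\langle w,\dot p\rangle\right]
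=i\langle w,\cL p\rangle-i\langle\cL w,p\rangle ,
\]
which follows from (\ref{eq:amp})-(\ref{eq:L}). The integral of the
right hand side tends to zero, and so does $\langle a(0),p(0)\rangle$.
Since $|\dot w|=\nu|b|$, we have
\[
\|w(Z)\|_{L^2(I)}^2\le\|w(0)\|^2
+2\nu\int_0^LdZ'\,\|w\|_{L^2(I)}\|b\|_{L^2(I)}=O(\eps^{-2}),
\]
whereas $\nu^{-1}\|\dot p\|=O(\eps^{3/2})$. So
$\nu^{-1}\langle w,\dot p\rangle\to0$. What remains is
$\langle a(Z_0),g\rangle\to0$, and all the bounds are uniform in
$Z_0$.
\end{proof}

\section{Summary}
\label{sect:SUM}
We proved the diffusion limit of the mode amplitudes by comparing them
with a phase-corrected solution of the It\^o-Schr\"odinger equation.
The randomness enters only through the convergence of $W^\eps$ to
$\cB$ and through It\^o's product rule. This explains why one Brownian
field drives all the modes and frequencies: they all accumulate a
multiple of the same phase $W^\eps$.

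Backscattering is negligible for a deterministic reason. The
fluctuations vary slowly on the scale of the wavelength, so the energy
of the two-way system changes by a relative amount $O(\eps^{1/2})$
over the whole range of propagation. Some control of the grazing and
evanescent waves is needed as well. Proposition \ref{prop.main} uses a
filter, without which the propagator does not exist, and keeps the
stationary fluctuations at all cross-ranges. Proposition
\ref{prop.bvp} keeps all the wavenumbers and truncates the
fluctuations far from the beam. We make no claim about the boundary
value problem when neither is done.

\appendix
\section{The invariance principle}
\label{ap:IP}
We prove Proposition \ref{prop.IP}. If two real random variables
$V_1$ and $V_2$ depend on $\mu$ in two half-planes separated in range
by a distance $t$, then \cite[section 20, Lemmas 1 and 2]{Bill}
\begin{equation}
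|{\rm Cov}(V_1,V_2)|\le
2\left(\varphi(t)\,\EE[V_1^2]\,\EE[V_2^2]\right)^{1/2},\qquad
|{\rm Cov}(V_1,V_2)|\le2\varphi(t)\|V_1\|_\infty\|V_2\|_\infty .
\label{eq:cov}
\end{equation}

\subsection{Tightness}
Let $\eta(\zeta)=\partial_\xi^m\mu(X,\zeta)$ with $m\le2$. This
process is bounded and has mean zero. Take $\zeta_1<\ldots<\zeta_4$
with gaps $t_1,t_2,t_3$, and apply the second bound in (\ref{eq:cov})
at the largest gap. We get
\[
\big|\EE[\eta(\zeta_1)\cdots\eta(\zeta_4)]\big|\le
C\big[\varphi(\max_it_i)+\varphi(t_1)\varphi(t_3)\big].
\]
The function $\varphi$ is integrable, and $t^2\varphi(t)$ is bounded
because $t\varphi(t)^{1/2}\le\int_0^\infty\varphi^{1/2}$. Integration
over $[0,T]^4$ gives $\EE[(\int_0^T\eta)^4]\le CT^2$, that is,
\begin{equation}
\EE\left[|\partial_X^mW^\eps(X,Z)-\partial_X^mW^\eps(X,Z')|^4\right]
\le C|Z-Z'|^2 .
\label{eq:fourth}
\end{equation}
The weight of $\cH$ is integrable, so the same bound holds for the
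fourth moment of the norm in $\cH$. Moreover, if $\{h_k\}$ is an
orthonormal basis of $\cH$, the first bound in (\ref{eq:cov}) gives
\[
\EE\left[\langle W^\eps(Z),h_k\rangle_\cH^2\right]\le
CZ\,\EE\left[\langle\mu(\cdot,0),h_k\rangle_\cH^2\right].
\]
The right hand side is summable in $k$ and independent of $\eps$, so
$W^\eps(Z)$ is tight in $\cH$ for each $Z$. By (\ref{eq:fourth}) and
Kolmogorov's criterion, $W^\eps$ is tight in $C([0,L+1];\cH)$.

\subsection{Identification of the limit}
Let $\cB$ be a limit point. Take finitely many disjoint range
intervals and shorten each by $\eps^{3/4}$. This changes the
increments of $W^\eps$ by $O(\eps^{1/4})$ in $\cH$, and separates the
intervals by at least $\eps^{-1/4}$ in the variable $\zeta$. By
mixing, $\cB$ has independent increments. A continuous process in
$\RR^d$ that starts at zero and has independent increments is Gaussian
\cite[Theorem 13.4]{Kall}. We apply this to the values of $\cB$ at $d$
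points $X$. By (\ref{eq:fourth}) the first two moments pass to the
limit, so the mean is zero and
\[
\EE[\cB(X,Z)\cB(X',Z)]=\lim_{\eps\to0}\int_{|\zeta|<Z/\eps}d\zeta\,
(Z-\eps|\zeta|)\,\EE[\mu(X-X',\zeta)\mu(0,0)]=ZR_o(X-X').
\]
This determines the law of $\cB$. Finally, (\ref{eq:fourth}) and
Fatou's lemma give $\EE\int_IdX\,|\partial_X^m\cB(X,1)|^2\le C|I|$ for
every bounded interval $I$, which is the last assertion of the
proposition.

\section{The estimate for the unfiltered problem}
\label{ap:MULT}
We prove Proposition \ref{prop.mult} with multipliers of Rellich and
Morawetz type; see \cite{GPS} for their use in heterogeneous media.

\subsection{The a priori bound}
Let $h=\eps^2$ and $Y=\eps X$. The change from $X$ to $Y$ multiplies
all the terms of (\ref{eq:apriori}) by the same factor, and we take
the norms in $Y$ from now on. As in (\ref{eq:Helm}),
$U=e^{i\nu Z/2}w$ solves
\[
h^2\Delta U+mU=hF,\qquad m=\beta^2+2\beta\gamma h\,\dot W^\eps,\qquad
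F=2\beta e^{i\nu Z/2}\cL w,
\]
where $\Delta$ is the Laplacian in $(Y,Z)$. Both $F$ and $m-\beta^2$
vanish outside $Q=(-M,M)\times(0,L)$. By (\ref{eq:Wbounds}) we have
$|m-\beta^2|+|\nabla m|\le C\eps^{1/2}$, and by (\ref{eq:amp})
\begin{equation}
|U|^2+\beta^{-2}|hU_Z|^2=2\left(|a|^2+|b|^2\right),
\label{eq:Uab}
\end{equation}
with subscripts denoting derivatives. Define
\[
E^2=\int_Q\left(|U|^2+|h\nabla U|^2\right),\qquad
K=\|a(0)\|^2+\|b(L)\|^2+E\,\|F\|_{L^2(S)}+\eps^{1/2}E^2 .
\]
We show that $E^2\le CK$. Below, $O(K)$ is a quantity bounded by $CK$.

The flux identity (\ref{eq:flux}) gives
$\|a(L)\|^2+\|b(0)\|^2=O(K)$. By (\ref{eq:Uab}), $\|U\|^2$ and
$\|hU_Z\|^2$ are $O(K)$ at $Z=0$ and $Z=L$. Multiplying the equation
by $\overline U$ and integrating by parts, we then get
\begin{equation}
\int_S\left(m|U|^2-|h\nabla U|^2\right)=O(K).
\label{eq:virial}
\end{equation}

Next consider
\[
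e_1(Z)=\int_\RR dY\left(m|U|^2+|hU_Z|^2-|hU_Y|^2\right),\qquad
e_1'=\int_\RR dY\left(m_Z|U|^2+2\,\re F\,\overline{hU_Z}\right).
\]
The total variation of $e_1$ is $O(K)$. Its integral is
$2\int_S|hU_Z|^2+O(K)$, by (\ref{eq:virial}), and at each end it
equals $-\|hU_Y\|^2+O(K)$. The two main terms have opposite signs, so
\begin{equation}
\int_S|hU_Z|^2+\|hU_Y(0)\|^2+\|hU_Y(L)\|^2=O(K).
\label{eq:UZ}
\end{equation}

Now exchange the roles of the variables. Let
\[
e_2(Y)=\int_0^LdZ\left(m|U|^2+|hU_Y|^2-|hU_Z|^2\right).
\]
Then
\[
e_2'=\int_0^LdZ\left(m_Y|U|^2+2\,\re F\,\overline{hU_Y}\right)
-2\,\re\left[hU_Z\,\overline{hU_Y}\right]_{Z=0}^{Z=L}.
\]
By the boundary estimates above, the total variation of $e_2$ is
$O(K)$. Since $e_2$ is integrable on $\RR$, it is $O(K)$ everywhere.
We integrate it over $|Y|<M$ and use (\ref{eq:UZ}) to obtain
$E^2\le CK$. For small $\eps$ the terms of $K$ that contain $E$ can be
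absorbed, and
\[
E^2+K\le C\left(\|a(0)\|^2+\|b(L)\|^2+\|F\|_{L^2(S)}^2\right).
\]
Together with (\ref{eq:Uab}) and the flux bound, this is
(\ref{eq:apriori}).

\subsection{Existence and uniqueness}
The function $f(X)$, constant in $Z$, has amplitudes $(f,0)$. After
subtracting it, we must invert $h^2\Delta+m$ from the subspace of
$H^2(S)$ where $a(0)=b(L)=0$ onto $L^2(S)$. The boundary conditions
read $h\partial_{\bf n}U=i\beta U$, with outward normal ${\bf n}$.

Suppose first that $m=\beta^2$. The Fourier transform in $Y$ gives a
two-point problem for each wavenumber $\kappa$. It is uniquely
solvable, because the flux identity forces a solution of the
homogeneous problem to have zero Cauchy data. Its inverse is
continuous in $\kappa$, and by coercivity has norm $O(\kappa^{-2})$ in
$L^2(0,L)$ for large $|\kappa|$, at fixed $h$. So $h^2\Delta+\beta^2$
is an isomorphism.

Multiplication by $m-\beta^2$ is compact from $H^2(S)$ to $L^2(S)$,
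so by the Fredholm alternative it is enough to prove uniqueness. A
solution of the homogeneous problem vanishes in $Q$, by
(\ref{eq:apriori}). It then solves the homogeneous problem with
$m=\beta^2$, and is zero.

\end{document}
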